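\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\supp}{\operatorname{supp}}
\newenvironment{stmt}[1]{\par\medskip\noindent{\bf #1.}\ \em}{\par\medskip}

\begin{document}

\title[A Schwartz--Zippel inequality for linear groups]{A Schwartz--Zippel inequality for linear groups\\ and escape from subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the probability that a product of independent random matrices lies on a given algebraic variety, assuming only that the factors are not concentrated on cosets of algebraic subgroups. We obtain the optimal exponent, in every codimension and over every field. This gives a dimension inequality of Larsen--Pink type with no small doubling hypothesis. In codimension one, the number of factors and the order of growth in the degree are optimal as well. As an application, a random walk on a linear group leaves $d$-dimensional varieties at a rate which is at least $(d+1)^{-2}$ times the rate at which it leaves cosets of subgroups.
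\end{abstract}

\maketitle

\section{Introduction}

\subsection{Subvarieties of linear groups}
Let $F$ be an algebraically closed field of any characteristic. We regard $\GL_n=\GL_n(F)$ as an open subset of the affine space of matrices. A {\it variety} is a Zariski closed subset of $\GL_n$. Its {\it degree} is the sum of the degrees of all its irreducible components.

A finite set which behaves like an $N$-dimensional grid of side $q$ should have a proportion $O(q^{d-N})$ of its points on a variety of dimension $d$. For an actual grid and a hypersurface this is the lemma of Schwartz and Zippel \cite{S}, \cite{Z}. M.~Larsen and R.~Pink \cite{LP} proved such an inequality for sufficiently general finite subgroups $\Gamma$ of a simple algebraic group $G$:
\begin{equation}\label{LP}
|\Gamma\cap V|\ll |\Gamma|^{\dim V/\dim G}.
\end{equation}
Its extension to approximate subgroups underlies the product theorems of \cite{BGT} and \cite{PS}. These proofs compare a set with its powers, and they give nothing when the powers are much larger than the set. This happens, for example, for balls in a group of exponential growth.

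\subsection{Random products}
Let $\mu_1,\dots,\mu_k$ be countably supported probability measures on $\GL_n$. We study the quantity
\[
\mu_1*\cdots*\mu_k(V),
\]
which is the probability that a product of independent matrices with these laws lies on $V$. It can equal $1$ if $V$ is a subgroup. The problem is to find how small it must be once concentration on cosets of subgroups is excluded.

The question of whether {\it all} the products lie on $V$ is classical. It is treated by the zero estimates of D.~Masser and G.~W\"ustholz \cite{MW} and P.~Philippon \cite{P} for commutative groups, and by the escape lemma of A.~Eskin, S.~Mozes and H.~Oh \cite{EMO} for linear groups. For random walks on Zariski dense subgroups of semisimple groups, exponential decay of the probability was studied by R.~Aoun \cite{A}, and uniform exponential decay was obtained by O.~Becker and E.~Breuillard \cite{BB}.

The usual way to pass from subgroups to varieties is to apply the Cauchy--Schwarz inequality repeatedly, as in the decoupling argument of \cite{CTV}. Each application lowers the dimension by one and halves the exponent. The final exponent is therefore exponentially small in $\dim V$. We show that no loss in the exponent is necessary.

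\subsection{Results}
Let $N\ge1$ be an integer and $q\ge1$ a real number. We call a measure $\mu$ on $\GL_n$ {\it $(q,N)$-spread} if
\begin{equation}\label{spread}
\mu(gH)\le \deg(H)\,q^{\dim H-N}
\end{equation}
for every $g\in\GL_n$ and every connected closed subgroup $H\subset\GL_n$. For a probability measure this is a condition only on subgroups of dimension less than $N$.

\begin{stmt}{Theorem A}
Let $\mu_1,\dots,\mu_N$ be $(q,N)$-spread probability measures. For every variety $V$ of dimension less than $N$ and degree at most $D$,
\begin{equation}\label{A}
\mu_1*\cdots*\mu_N(V)\le \frac{2ND}{q}.
\end{equation}
\end{stmt}

This bound is optimal up to the factor $2N$. With only $N-1$ measures the left side can equal $1$ while $D$ is fixed and $q\to\infty$. Both examples are given in Appendix~\ref{examples}.

Each further codimension saves another full power of $q$.

\begin{stmt}{Theorem B}
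Let $\mu_1,\dots,\mu_k$ be $(q,N)$-spread probability measures, where $k\ge N(N+1)/2$. For every variety $V$ of degree at most $D$,
\begin{equation}\label{B}
\mu_1*\cdots*\mu_k(V)\le C\,q^{\dim V-N},
\end{equation}
where $C$ depends only on $n$, $N$ and $D$.
\end{stmt}

Thus the exponent assumed for subgroups holds for all varieties. The uniform measure on a finite group is its own convolution square, so Theorem B reduces \eqref{LP} to the case in which $V$ is a subgroup. For groups of exponential growth we get the following explicit bounds.

\begin{stmt}{Corollary A}
Let $\mu$ be a countably supported probability measure on $\GL_n$, and let $0<\rho\le1$. Suppose that $\mu^{*t}(gH)\le\rho^t$ for all $t\ge1$, all $g$, and all connected closed subgroups $H$ of dimension at most $d$. Then every variety $V$ of dimension at most $d$ satisfies
\[
\mu^{*t}(V)\le 2(d+1)\deg(V)\,\rho^{\lfloor t/(d+1)^2\rfloor}\qquad(t\ge1).
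\]
\end{stmt}

The hypothesis holds if $\mu$ is supported on a countable group $\Gamma$ and acts with norm at most $\rho$ on each of the spaces $\ell^2(\Gamma/\Gamma\cap H)$.

\begin{stmt}{Corollary B}
Let $B_t$ be the ball of radius $t$ for a word metric on a finitely generated group $\Gamma\subset\GL_n$, and put $\omega=\lim t^{-1}\log|B_t|$. Suppose that $\sigma>0$ and that
\[
|B_t\cap gH|\le e^{(\omega-\sigma+o(1))t}
\]
uniformly over cosets of connected closed subgroups of dimension at most $d$. Then
\[
|B_t\cap V|\le \deg(V)\,e^{(\omega-\sigma/(d+1)^2+o(1))t}
\]
uniformly over varieties of dimension at most $d$.
\end{stmt}

For example, let $\Gamma$ be a finitely generated non-abelian free subgroup of a connected algebraic group $G\subset\GL_n$, with the word metric of a free basis. Suppose that $\Gamma$ is {\it strongly dense} in the sense of \cite{BGGT}, that is, all its non-abelian subgroups are Zariski dense in $G$. Then every proper subvariety $V\subset G$ satisfies
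\begin{equation}\label{free}
|B_t\cap V|\le\deg(V)\,|B_t|^{1-1/(\dim V+1)^2+o(1)}.
\end{equation}

We do not claim that the exponent in the corollaries, or the number of factors in Theorem B, is optimal. In particular we leave open the following

\begin{stmt}{Question}
For a fixed variety $V$, can $(\dim V+1)^2$ in \eqref{free} be replaced by $\dim V+1$?
\end{stmt}

\subsubsection{Remarks}
1. Theorem A is a zero estimate for a polynomial which vanishes on only a small proportion of a product set. Let $G$ be connected of dimension $N$, and let $A\subset G$ be finite. Suppose that a proper subvariety of $G$ of degree $D$ contains $a_1\cdots a_N$ for a proportion $\delta>0$ of the tuples in $A\times\dots\times A$. Then some coset of a proper connected subgroup $H\subset G$ contains at least
\[
\deg(H)\,\min\Bigl(1,\frac{\delta}{3ND}\Bigr)^{N-\dim H}|A|
\]
elements of $A$ (see the Remark in Section~\ref{stab}). This has the same shape as the conclusion of Philippon's theorem without multiplicities.

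2. For sums $\sum\pm a_i$ of vectors in $\mathbb C^N$ which contain $b$ disjoint bases, Hal\'asz's inequality \cite{Ha} gives \eqref{spread} with $q\gg_N b^{1/2}$. Splitting the sum into boundedly many parts, we obtain from Theorem B the bound $O(b^{-(N-\dim V)/2})$. This special case is not new. It was conjectured by M.~Kwan and L.~Sauermann \cite{KS} and proved by A.~Grebennikov and M.~Kwan \cite{GK} through lattice point counting.

3. For arithmetic lattices, A.~Gorodnik and A.~Nevo \cite{GN} bound the number of points on a subvariety by spectral methods, and their exponents can be better than that of Corollary B. Our argument uses no arithmetic structure and applies equally to thin groups.

4. Several ingredients of the proof are known. The induction on the dimension of a variety which is translated into $V$, and the bound for the degree of its stabilizer, come from the theory of zero estimates \cite{MW}, \cite{P}. The double counting is of the kind used by K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}. An induction which keeps track of codimension in order to avoid losses was used for quadrics in \cite{KS}. What we add is a way to count the varieties which are {\it often} translated into $V$, so that the errors from successive dimensions are added to one another.

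\medskip
Section \ref{outline} explains the argument. Section \ref{setting} collects the facts about degrees, and Section \ref{heavy} contains the inductive step. The theorems and corollaries are proved in Sections \ref{proofA}--\ref{proofC}. A lemma or proposition is referred to by the number of its subsection.

\section{Outline of the proof}\label{outline}

\subsection{Varieties in place of points}
Fix $V$. For a measure $\nu$, let $\beta_e(\nu)$ be the supremum, over irreducible varieties $Y$ of dimension at least $e$, of the probability that $Ys\subset V$ when $s$ has law $\nu$. This number vanishes for $e>\dim V$, and $\nu(V)\le\beta_0(\nu)$. Each new factor in the convolution will allow us to lower $e$ by one. In the situation of Theorem A we prove

\medskip
{\bf The basic inequality}
\begin{equation}\label{basic}
\beta_e(\mu*\nu)\le\beta_{e+1}(\nu)+2D/q .
\end{equation}
Here $\mu$ is spread and $\nu$ is arbitrary. The theorem follows by applying \eqref{basic} $N$ times.

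\subsection{Counting heavy varieties}
Call an irreducible variety $Y$ of dimension $e$ heavy if the probability that $Ys\subset V$ exceeds $\beta_{e+1}(\nu)$ by at least $D/q$. Let $W\supset Y$ be irreducible of larger dimension. With probability at least $D/q$, the translate $Vs^{-1}$ contains $Y$ and does not contain $W$. Cutting $W$ by an equation of this translate lowers the dimension by one and multiplies the degree by at most $D$. By induction, $W$ contains at most $\deg(W)q^{\dim W-e}$ heavy varieties.

\subsection{The role of subgroups}
For given $Y_0$ and $Y$, the elements $x$ with $Y_0x=Y$ form a coset of a subgroup of dimension at most $e$, if there are any. Apart from degrees, this coset has $\mu$-measure at most $q^{e-N}$. A translate of $V$ contains at most $Dq^{N-1-e}$ heavy varieties. The product of these two numbers is $D/q$ for every $e$, and this gives \eqref{basic}.

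\subsection{Higher codimension}
For Theorem B we lower the threshold from $D/q$ to $q^{\dim V-N}$. If $Vs^{-1}$ cuts $W$ in the expected codimension, the larger drop in dimension pays for the smaller threshold. The elements $s$ for which the dimension drops by only $j$ lie on a variety of dimension at most $\dim V+j$. By a descending induction on $\dim V$, these elements are exactly as rare as we need.

\section{Geometric setting}\label{setting}

\subsection{Degrees}\label{degrees}
For a closed subset of an open subset of affine space, the degree means the degree of its closure. We use the following standard facts (see \cite{He}).
\begin{enumerate}
\item[(a)] $\deg(V\cap W)\le\deg(V)\deg(W)$.
\item[(b)] A closed set of degree at most $D$ is the common zero set of a family of polynomials of degree at most $D$.
\item[(c)] The closure of the image of $V$ under a linear map has degree at most $\deg V$.
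\end{enumerate}
Left and right translations of $\GL_n$ are linear in the matrix entries. Hence they preserve the degrees of varieties and of polynomials.

\subsection{Equations of bounded degree}\label{bezout}
For $D\ge1$ put $[W]_D=\sum_X\deg(X)D^{\dim X}$, where $X$ runs over the irreducible components of $W$.

\begin{stmt}{Lemma}
If $T$ is the common zero set of polynomials of degree at most $D$, then $[W\cap T]_D\le[W]_D$.
\end{stmt}

\begin{proof}
We use induction on $\dim W$. Since $[\,\cdot\,]_D$ is subadditive under unions, we may assume that $W$ is irreducible and not contained in $T$. Choose one of the given polynomials $f$ which does not vanish on $W$. The set $W'=W\cap\{f=0\}$ has smaller dimension than $W$ and degree at most $D\deg W$. So $[W']_D\le[W]_D$. As $W\cap T=W'\cap T$, the induction hypothesis applies.
\end{proof}

\subsection{Large intersections}\label{excess}
The next lemma is needed only for Theorem B.

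\begin{stmt}{Lemma}
Let $V,W\subset\GL_n$ be varieties of degree at most $M$, with $\dim V\le d$ and $\dim W=w$. Let $0\le u\le w$, and let $S\subset\GL_n$ be a finite set such that $\dim(W\cap Vs^{-1})\ge u$ for all $s\in S$. Then $S$ lies on a variety of dimension at most $d+w-u$ and degree at most $(2M)^{2n^2}$.
\end{stmt}

\begin{proof}
A general affine subspace $L$ of codimension $u$ in the space of matrices satisfies $\dim(W\cap L)\le w-u$ and meets each of the finitely many sets $W\cap Vs^{-1}$, $s\in S$. Put
\[
R=\{(y,s)\in\GL_n\times\GL_n:\ y\in W\cap L,\ ys\in V\}.
\]
This set is isomorphic to $(W\cap L)\times V$, so it has dimension at most $d+w-u$. By (b) it is defined by polynomials of degree at most $2M$. By Lemma \ref{bezout} its degree is at most $(2M)^{2n^2}$. Its projection to the second factor contains $S$, and by (c) the closure of this projection is the required variety.
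\end{proof}

\subsection{Measures}\label{measures}
Until the end of Section \ref{proofB}, a {\it measure} is a non-negative measure on $\GL_n$ with finite support and total mass at most $1$. It suffices to prove the theorems for such measures. Indeed, \eqref{spread} is preserved when we restrict a measure to a finite set, and we may then use monotone convergence.

The components of a closed subgroup are translates of its identity component. Summing over them, we see that \eqref{spread} holds for disconnected subgroups too.

\section{Heavy varieties}\label{heavy}

\subsection{Definitions}
Fix a variety $V$ of degree at most $D$, where $D\ge1$. For an irreducible variety $Y$, a measure $\nu$ and an integer $e\ge0$, put
\[
Y^\perp=\{s\in\GL_n:\ Ys\subset V\},\qquad
\beta_e(\nu)=\sup_{\dim Y\ge e}\nu(Y^\perp).
\]
The supremum is over irreducible $Y$, and an empty supremum is $0$. We have
\begin{equation}\label{ends}
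\beta_e(\nu)=0\quad\text{for }e>\dim V,\qquad \nu(V)=\nu(\{1\}^\perp)\le\beta_0(\nu).
\end{equation}
Since $xs\in Y^\perp$ if and only if $s\in(Yx)^\perp$, we also have
\begin{equation}\label{conv}
(\mu*\nu)(Y^\perp)=\sum_x\mu(x)\,\nu\bigl((Yx)^\perp\bigr).
\end{equation}

For the rest of this section we fix $\nu$, $e$ and a threshold $\Delta>0$. An irreducible variety $Y$ is {\it heavy} if
\[
\dim Y=e\qquad\text{and}\qquad\nu(Y^\perp)\ge\beta_{e+1}(\nu)+\Delta .
\]
For any variety $W$ let
\[
h(W)=\sum_{Y\subset W,\ Y\text{ heavy}}\deg Y\ \in[0,\infty].
\]
The function $h$ is monotone, and it is subadditive under finite unions. It vanishes if $\dim W<e$. If $\dim W=e$, then every heavy variety in $W$ is a component of $W$, so $h(W)\le\deg W$.

\subsection{Double counting}\label{count}
The following inequality will bound $h$ by induction on dimension.

\begin{stmt}{Lemma}
If $W$ is irreducible and $\dim W>e$, then
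\[
\Delta\, h(W)\le\sum_{s\notin W^\perp}\nu(s)\,h(W\cap Vs^{-1}).
\]
\end{stmt}

\begin{proof}
Let $Y\subset W$ be heavy. Since $\nu(W^\perp)\le\beta_{e+1}(\nu)$, we have $\Delta\le\nu(Y^\perp\setminus W^\perp)$. Multiply by $\deg Y$, sum over $Y$, and interchange the two sums. The condition $s\in Y^\perp$ means that $Y\subset Vs^{-1}$, so the result is the stated inequality.
\end{proof}

\subsection{Stabilizers}\label{stab}
For an irreducible variety $Y$, the set $H_Y=\{g:Yg=Y\}$ is a subgroup. It is closed, being equal to $\bigcap_{y\in Y}y^{-1}Y$.

\begin{stmt}{Lemma}
If $Y$ is heavy, then $\dim H_Y\le e$ and
\[
\deg H_Y\le\deg(Y)\,D^{\,e-\dim H_Y}.
\]
\end{stmt}

\begin{proof}
Write $H=H_Y$ and fix $y_0\in Y$. Then $H\subset y_0^{-1}Y$, which gives the first assertion.

Let $\widetilde Y=\bigcap_{s\in Y^\perp}Vs^{-1}$. This variety contains $Y$. Every irreducible $Y'\subset\widetilde Y$ satisfies $(Y')^\perp\supset Y^\perp$, and hence $\nu((Y')^\perp)>\beta_{e+1}(\nu)$. Therefore $\dim\widetilde Y=e$. Now consider
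\[
T=\{g:\ Yg\subset\widetilde Y\}=\bigcap_{y\in Y,\ s\in Y^\perp}y^{-1}Vs^{-1}.
\]
For $g\in T$, the variety $Yg$ is one of the finitely many components of $\widetilde Y$. So $T$ is a finite union of cosets $Hg$, one of which is $H$. It follows that every component of $H$ is a component of $y_0^{-1}Y\cap T$.

By (b), the set $T$ is defined by polynomials of degree at most $D$. Lemma \ref{bezout} gives
\[
\deg(H)D^{\dim H}\le[y_0^{-1}Y\cap T]_D\le\deg(Y)D^e.\qedhere
\]
\end{proof}

\noindent{\it Remark.} The groups $H_Y$ with $Y$ heavy are the only subgroups to which we apply \eqref{spread}. Suppose that $V$ and the supports of all the measures lie in a closed subgroup $G$. A heavy $Y$ is contained in $Vs^{-1}$ for some $s\in\supp\nu$, so $Y$ and $H_Y$ lie in $G$. In that case \eqref{spread} is needed only for subgroups of $G$.

\subsection{Main Proposition}\label{main}
We can now describe the effect of one more convolution.

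\begin{stmt}{Proposition}
Let $\mu$ be $(q,N)$-spread, with $q\ge D$. Suppose that $h(Vs^{-1})\le B$ for all $s\in\GL_n$. Then
\[
\beta_e(\mu*\nu)\le\beta_{e+1}(\nu)+\Delta+B\,q^{\,e-N}.
\]
\end{stmt}

\begin{proof}
Let $Y_0$ be irreducible of dimension at least $e$. We bound \eqref{conv} for $Y_0$. If $Y_0x$ is not heavy, then $\nu((Y_0x)^\perp)\le\beta_{e+1}(\nu)+\Delta$; this includes the case $\dim Y_0>e$. So all such $x$ together contribute at most $\beta_{e+1}(\nu)+\Delta$.

If $Y$ is heavy, the set $\{x:Y_0x=Y\}$ is empty or a left coset of $H_Y$. By \eqref{spread}, Lemma \ref{stab} and the inequality $D\le q$, its measure is at most
\[
\deg(Y)\,D^{\,e-\dim H_Y}q^{\dim H_Y-N}\le\deg(Y)\,q^{\,e-N}.
\]
Hence the remaining $x$ contribute at most
\[
q^{\,e-N}\sum_{Y\text{ heavy}}\deg(Y)\,\nu(Y^\perp)
=q^{\,e-N}\sum_s\nu(s)\,h(Vs^{-1})\le B\,q^{\,e-N}.\qedhere
\]
\end{proof}

\section{Proof of Theorem A}\label{proofA}

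\subsection{The number of heavy varieties}\label{numberA}
We may assume that $1\le D\le q$, since \eqref{A} is otherwise trivial. Let $\nu$ be any measure, let $e\ge0$, and take $\Delta=D/q$.

\begin{stmt}{Lemma}
If $w\ge e$ and $\dim W\le w$, then $h(W)\le\deg(W)\,q^{\,w-e}$.
\end{stmt}

\begin{proof}
We have seen this for $w=e$. Let $w>e$ and use induction on $w$. By subadditivity we may assume that $W$ is irreducible of dimension $w$.

Let $s\notin W^\perp$. By (b) there is a polynomial $f$ of degree at most $D$ which vanishes on $Vs^{-1}$ and not on $W$. The variety $W\cap\{f=0\}$ contains $W\cap Vs^{-1}$. It has dimension at most $w-1$ and degree at most $D\deg W$. Thus
\[
h(W\cap Vs^{-1})\le D\deg(W)\,q^{\,w-1-e}.
\]
Lemma \ref{count} now gives $h(W)\le\Delta^{-1}D\deg(W)q^{w-1-e}=\deg(W)q^{w-e}$.
\end{proof}

\subsection{Proof of the basic inequality and of the theorem}
Let $\dim V\le N-1$ and $0\le e\le N-1$. By Lemma \ref{numberA} we may take $B=Dq^{N-1-e}$ in Proposition \ref{main}. This proves \eqref{basic}.

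Let $\nu_N$ be the unit mass at the identity, and put $\nu_e=\mu_{e+1}*\nu_{e+1}$ for $e=N-1,\dots,0$. By \eqref{ends} and \eqref{basic},
\[
\mu_1*\cdots*\mu_N(V)\le\beta_0(\nu_0)\le\beta_N(\nu_N)+\frac{2ND}q=\frac{2ND}q .
\]
Theorem A is proved.\qed

\section{Proof of Theorem B}\label{proofB}

\subsection{The induction}\label{induction}
In this section all implied constants may depend on $n$ and $N$, and other dependence is shown by subscripts. They never depend on $q$, the measures or the field. Put
\[
k_d=(d+1)+(d+2)+\dots+N\quad(0\le d<N),\qquad k_d=0\quad(d\ge N).
\]
Since $k_0=N(N+1)/2$, Theorem B is contained in the following

\begin{stmt}{Proposition}
Let $\nu$ be a convolution of at least $k_d$ measures which are $(q,N)$-spread. If $\dim V\le d$ and $\deg V\le D$, then $\nu(V)\ll_D q^{\,d-N}$.
\end{stmt}

An empty convolution is the unit mass at the identity. The proposition is trivial for $d\ge N$. We fix $d<N$ and assume it for all larger dimensions and all degrees. We also fix $V$. We may suppose that $1\le D\le q$, because $q^{d-N}\ge D^{-N}$ when $q<D$.

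\subsection{The number of heavy varieties}\label{numberB}
Let $\nu$ be a convolution of at least $k_{d+1}$ spread measures. Let $0\le e\le d$, and now take $\Delta=q^{d-N}$.

\begin{stmt}{Lemma}
If $e\le w\le d$, $\dim W\le w$ and $\deg W\le M$, then $h(W)\ll_{D,M}q^{\,w-e}$.
\end{stmt}

\begin{proof}
We use induction on $w$, for all $M$ at once. The case $w=e$ is clear. For $w>e$ we may again assume that $W$ is irreducible of dimension $w$.

If $s\notin W^\perp$, then $W\cap Vs^{-1}$ has dimension less than $w$. For $e\le u<w$ put
\[
S_u=\{s\in\supp\nu:\ \dim(W\cap Vs^{-1})=u\}.
\]
By (a), the variety $W\cap Vs^{-1}$ has degree at most $MD$. So the induction on $w$ gives
\[
h(W\cap Vs^{-1})\ll_{D,M}q^{\,u-e}\qquad(s\in S_u).
\]
By Lemma \ref{excess}, the set $S_u$ lies on a variety of dimension at most $d+w-u$ whose degree is bounded in terms of $n$, $D$ and $M$. Since $d+w-u>d$ and $k_{d+w-u}\le k_{d+1}$, the induction on $d$ gives
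\[
\nu(S_u)\ll_{D,M}q^{\,d+w-u-N}.
\]
Intersections of dimension less than $e$ contain no heavy variety. Hence Lemma \ref{count} yields
\[
q^{\,d-N}h(W)\ll_{D,M}\sum_{u=e}^{w-1}q^{\,d+w-u-N}q^{\,u-e}\ll q^{\,d-N}q^{\,w-e}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{induction}}
By Lemma \ref{numberB} we may take $B\ll_Dq^{d-e}$ in Proposition \ref{main}. We obtain
\begin{equation}\label{stepB}
\beta_e(\mu*\nu)\le\beta_{e+1}(\nu)+O_D(q^{\,d-N})\qquad(0\le e\le d)
\end{equation}
whenever $\mu$ is spread and $\nu$ is a convolution of at least $k_{d+1}$ spread measures.

Let $\mu_1,\dots,\mu_k$ be spread, with $k\ge k_d=k_{d+1}+d+1$. For $0\le e\le d+1$ put $\nu_e=\mu_{e+1}*\cdots*\mu_k$. Each $\nu_e$ has at least $k_{d+1}$ factors. By \eqref{ends} and \eqref{stepB},
\[
\nu_0(V)\le\beta_0(\nu_0)\le\beta_{d+1}(\nu_{d+1})+O_D(q^{\,d-N})=O_D(q^{\,d-N}).
\]
This completes the induction and the proof of Theorem B.\qed

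\section{Random walks and balls}\label{proofC}

\subsection{Proof of Corollary A}
Put $N=d+1$ and $j=\lfloor t/N^2\rfloor$. We may assume that $j\ge1$. Write $t=t_1+\dots+t_N$ with all $t_i\ge Nj$, and let $q=\rho^{-j}$. If $H$ is connected and $\dim H<N$, then $\mu^{*t_i}(gH)\le\rho^{Nj}=q^{-N}$. So each $\mu^{*t_i}$ is $(q,N)$-spread, and Theorem A gives the result.\qed

\subsection{Proof of Corollary B}
Put $N=d+1$ and $m=\lceil t/N\rceil$, and let $\mu$ be the uniform probability measure on $B_m$. For large $t$ the hypothesis shows that $\mu$ is $(q,N)$-spread with $q^N=e^{(\sigma-o(1))m}$. Every element of $B_t$ is a product of $N$ elements of $B_m$. So Theorem A gives
\[
|B_t\cap V|\le|B_m|^N\,\mu^{*N}(V)\le\frac{2N\deg(V)\,|B_m|^N}{q}
=\deg(V)\,e^{(\omega-\sigma/N^2+o(1))t}.
\]
This proves the corollary.\qed

\subsection{Strongly dense free groups}
Let $\Gamma$ be as in \eqref{free}, and let $H$ be a closed subgroup with $\dim H<\dim G$. The group $\Gamma\cap H$ is not Zariski dense in $G$. It is therefore abelian, and hence cyclic. If $a\ne1$ is an element of a free group, then $a^i$ has length at least $|i|$. Since $B_t$ has diameter at most $2t$, we get $|B_t\cap gH|\le2t+1$. Thus Corollary B applies with $\sigma=\omega$ and $d=\dim V$, and \eqref{free} follows.

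\appendix
\section{Examples}\label{examples}

\subsection{The exponent and the degree}
Let $q$ be a positive integer which is invertible in $F$. Let $A\subset\GL_N$ be the group of diagonal matrices whose diagonal entries are $q$-th roots of unity, and let $\mu$ be the uniform measure on $A$. The set $A$ is defined by polynomials of degree at most $q$. By Lemma \ref{bezout}, every variety $X$ satisfies $|A\cap X|\le\deg(X)q^{\dim X}$. In particular $\mu$ is $(q,N)$-spread. All its convolution powers equal $\mu$.

For $D\le q$, consider the invertible diagonal matrices whose first entry is one of $D$ given $q$-th roots of unity. They form a variety of dimension $N-1$, degree $D$ and measure $D/q$. So \eqref{A} is optimal up to the factor $2N$.

The invertible diagonal matrices whose first $N-d$ diagonal entries equal $1$ form a variety of dimension $d$, degree $1$ and measure $q^{d-N}$. So the exponent in \eqref{B} is optimal for every $d\le N$.

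\subsection{The number of factors}
Let $F=\mathbb C$ and $N\ge2$, and embed the additive group $\mathbb C^N$ in $\GL_{N+1}$ as the group of translations. Let $\mu$ be the uniform measure on the points
\[
(i,i^2,\dots,i^N),\qquad 1\le i\le M,
\]
where $M\ge N$. The Zariski closed subgroups of $\mathbb C^N$ are linear subspaces, and a proper affine subspace contains at most $N$ of these points. Hence $\mu(gH)\le N/M$ whenever $\dim H<N$. So $\mu$ is $(q,N)$-spread with $q=(M/N)^{1/N}$.

On the other hand, $\mu^{*(N-1)}$ is supported on the closure of the sum of $N-1$ copies of the curve $\{(x,x^2,\dots,x^N)\}$. This variety has dimension less than $N$ and does not depend on $M$. Letting $M\to\infty$, we see that Theorem A fails with $N-1$ factors, whatever constant replaces $2ND$.

\end{document}
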